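# Spike-and-slab posteriors control the frequentist false discovery rate without signal-strength conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard Bayesian multiple testing rule reports the largest set whose posterior expected false discovery proportion is at most $t$. In the Gaussian sequence model with a heavy-tailed slab, we prove that its frequentist false discovery rate (FDR) is at most $t+O(\log\log(n/s)/\log(n/s))$ at every $s$-sparse mean vector. The bound is non-asymptotic, has the optimal order, and holds for both empirical and hierarchical Bayes. We characterize the slabs for which uniform control holds. With a Laplace slab, the worst-case FDR can tend to one. We also prove uniform FDR control for fully Bayesian variable selection in high-dimensional linear regression, with no beta-min condition and a sample size linear in $s$ up to logarithms.

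## 1. Setting and previous results

We observe independent $X_i\sim\mathcal N(\theta_i,1)$, $1\le i\le n$. The vector $\theta$ is deterministic and lies in $\ell_0(s)=\{\theta:\|\theta\|_0\le s\}$, where $1\le s\le n$. Let $H_0=\{i:\theta_i=0\}$, and let $H_1$ be its complement. For a rejection set $R$, put
$$\mathrm{FDP}(R)=\frac{|R\cap H_0|}{1\vee|R|},\qquad \mathrm{FDR}(R)=\mathbb E\,\mathrm{FDP}(R),\qquad \mathrm{FNR}(R)=\mathbb E\frac{|H_1\setminus R|}{1\vee|H_1|}.$$

A *slab* is a positive even density $\gamma$, nonincreasing on $[0,\infty)$, whose logarithm is $\Lambda$-Lipschitz for some $\Lambda$. Examples are the Laplace, Student and Cauchy densities, and the quasi-Cauchy density used in [1]. Let $\phi,\Phi$ be the standard normal density and distribution function, and write
$$g=\phi*\gamma,\qquad B=g/\phi,\qquad B_i=B(X_i).$$

Given a weight $w$, the prior on the parameter, denoted $\vartheta$, is $\Pi_w=((1-w)\delta_0+w\gamma)^{\otimes n}$. Fix $b\ge0$, set $M=n+b$, and let
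$$f(w)\propto(1-w)^b\prod_{i=1}^n(1-w+wB_i).$$
We treat two posteriors.

* **Hierarchical Bayes.** The weight $W$ has prior $\mathrm{Beta}(1,b+1)$, and hence posterior density $f$. The usual choices are $b=0$ [10] and $b=n$ [7].
* **Empirical Bayes.** The weight is fixed at the maximizer of $f$ on $[1/M,1]$. The case $b=0$ is that of [1, 5].

Let $\ell_i$ be the posterior probability of $\{\vartheta_i=0\}$, and let $p_i=1-\ell_i$. The *$\ell$-value rule* is $R_t=\{i:\ell_i<t\}$. The *cumulative rule* $R_t^{\rm cum}$ [9, 11] rejects the $k$ smallest $\ell$-values, where $k$ is the largest integer for which their average is at most $t$. Note that $R_t\subset R_t^{\rm cum}$.

The best previous frequentist results are as follows.

* Castillo and Roquain [5] treated empirical Bayes with $s\le n^\upsilon$, $\upsilon<1$. They proved that the FDR of $R_t$ tends uniformly to zero, and they bounded the FDR of a $q$-value rule up to an unspecified factor. The validity of the cumulative rule was left as a conjecture.
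* Abraham, Castillo and Roquain [1] proved $\mathrm{FDR}(R_t^{\rm cum})\to t$ for empirical Bayes with the quasi-Cauchy slab. They require *all* nonzero means to exceed $\sqrt{2\log(n/s)}+v_n$ in absolute value, with $v_n\to\infty$. For fixed $v_n$ they obtained the bound $ct+o(1)$, and they expected the sharp $c$ to exceed $1$. They listed general signals, hierarchical Bayes and non-asymptotic control as open problems.
* The same authors [2] found the sharp minimax value of FDR+FNR, and showed that the empirical Bayes $\ell$-value rule attains it.
* Banerjee, Castillo and Villers [4] recently obtained analogues for the horseshoe prior. Their theory concerns empirical Bayes in the sequence model, and they study regression by simulation.
* In regression, posterior selection consistency is known under beta-min conditions [6]. Ahn, Lin and Mei [3] obtain FDR control by recalibrating posterior probabilities with conditional randomization tests, which changes the Bayesian rule.

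## 2. New results

Fix $\tau\in(0,1)$ and define
$$\Xi_\tau=\max\Big\{\frac1{|R|}\sum_{i\in R\cap H_0}p_i:\ R\supset R_\tau,\ R\ne\emptyset\Big\}.$$
Since $\ell_i+p_i=1$, we have, simultaneously for all nonempty $R\supset R_\tau$,
$$\mathrm{FDP}(R)\le\frac1{|R|}\sum_{i\in R}\ell_i+\Xi_\tau .$$
Thus $\Xi_\tau$ bounds how far the posterior can understate the realized FDP. In particular,
$$\mathrm{FDP}(R_t^{\rm cum})\le t+\Xi_\tau\quad\text{for all }t\ge\tau,\qquad \mathrm{FDP}(R_\tau)\le\frac{\Xi_\tau}{1-\tau}.\tag{1}$$

The relevant property of the slab is expressed through
$$G(z)=\int_{|x|>z}g,\qquad V(z)=\int_{|x|\le z}x^2g(x)\,dx,\qquad \rho(z)=\frac{z^2G(z)}{V(z)}.$$
It is the heavy-tail condition
$$\liminf_{z\to\infty}\rho(z)>0.\tag{H}$$
Call a slab *Cauchy-type* if $\gamma(x)\asymp(1+|x|)^{-1-\alpha}$ for some $0<\alpha<2$. These slabs satisfy (H), and they include the Cauchy and quasi-Cauchy slabs. No slab with finite variance satisfies (H).

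**Theorem 1 (finite-sample control).** Let $L=2+\log(M/s)$. Put $D=L$ if (H) holds, and $D=L/\sqrt{2+\log M}$ otherwise. There is a constant $C=C(\gamma,\tau)$ such that, for both posteriors, all $n,b,s$ and all $\theta\in\ell_0(s)$,
$$\mathbb E\,\Xi_\tau\le C\,\frac{\log(2+D)}{D}.$$

**Corollary 2.** Fix $t\in(0,1)$.

1. If (H) holds and $s/n\to0$, then for both posteriors
$$\sup_{\ell_0(s)}\mathrm{FDR}(R_t^{\rm cum})\le t+o(1),\qquad \sup_{\ell_0(s)}\mathrm{FDR}(R_t)\to0.$$
The same holds for every slab if $\log(n/s)/\sqrt{\log n}\to\infty$.
2. For the procedure of [1], if $(\log n)^3\le s=o(n)$, then
$$\sup_{\ell_0(s)}\mathrm{FDR}(R_t^{\rm cum})-t\ \asymp\ \frac{\log\log(n/s)}{\log(n/s)}.$$
3. Assume (H) and let $t'>t$. There is $c_0=c_0(\gamma,t,t')$ such that, with $b=c_0n$, both posteriors satisfy $\mathrm{FDR}(R_t^{\rm cum})\le t'$ for **every $n\ge1$ and every $\theta\in\mathbb R^n$**.

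*Proof.* The upper bounds follow from (1) and Theorem 1 with $\tau=t$. For part 3 take $s=n$, so that $D=2+\log(1+c_0)$. The lower bound in part 2 is [1, Theorem 2], which gives an excess FDR of this order when all $s$ signals are sufficiently large. ∎

In particular, the constant $c$ left open in [1] can be taken to be $1$. These guarantees are compatible with optimal power, even for the prior in part 3.

**Proposition 3 (power).** Let the slab be Cauchy-type, $b=O(n)$ and $s/n\to0$. For both posteriors, uniformly over $\|\theta\|_0=s$,
$$\mathrm{FNR}(R_t^{\rm cum})\le\mathrm{FNR}(R_t)\le\frac1s\sum_{i\in H_1}\Phi\Big(\sqrt{2\log(n/s)}-|\theta_i|\Big)+o(1).\tag{2}$$

Suppose $s\to\infty$ and all $s$ signals have size at least $\sqrt{2\log(n/s)}+y$. The minimax value of FDR+FNR is then $\Phi(-y)+o(1)$ [2, Theorem 1]. So the hierarchical $\ell$-value rule is sharply minimax.

**Theorem 4 (heavy tails are necessary).** Let $b=0$ and $t\in(0,1)$, and take either posterior. Suppose $z_n\to\infty$, $z_n^2\le\frac14\log n$ and $\rho(z_n)\to0$. There are vectors with at most $\lceil C\rho(z_n)n\rceil=o(n)$ nonzero entries along which
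$$\mathrm{FDR}(R_t)\to1,\qquad \mathrm{FDR}(R_t^{\rm cum})\to1.$$

Such $z_n$ exist whenever (H) fails. Hence, for $b=0$, **the cumulative rule asymptotically controls the FDR over all classes $\ell_0(s)$ with $s=o(n)$ if and only if (H) holds.** For the Laplace slab $\gamma\propto e^{-\Lambda|x|}$, failure occurs at $s=n\exp(-\frac\Lambda3\sqrt{\log n})$. So the second condition in Corollary 2(1) has the right order.

Finally, consider linear regression:
$$Y=A\theta+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,I_N),$$
where $A$ is an $N\times n$ matrix with unit columns $A_i$, and $n$ may far exceed $N$. Let $\mu=\max_{i\ne j}|\langle A_i,A_j\rangle|$. Define $\ell_i$, the two rules and $\Xi_\tau$ from the exact posterior given $Y$.

**Theorem 5 (regression).** Use the hierarchical prior with $b=n$ and a Cauchy-type slab. Fix $a>0$. Let $n\to\infty$ with $s\le\sqrt n$, and assume one of the following.

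* **(F)** The design is fixed and $\mu s(\log n)^3\to0$.
* **(R)** The columns are i.i.d. uniform on the unit sphere, or on $\{\pm N^{-1/2}\}^N$, independent of $\varepsilon$, and $s(\log n)^6/N\to0$.

Then $\mathbb E\,\Xi_\tau\to0$ uniformly over $\theta\in\ell_0(s)$ with $\|\theta\|_\infty\le n^a$. Consequently, uniformly over this set,
$$\mathrm{FDR}(R_t^{\rm cum})\le t+o(1),\qquad \mathrm{FDR}(R_t)\to0 .$$
The power bound (2) also holds on this set when $\|\theta\|_0=s$.

Condition (F) is sharp up to logarithms. Take $q$ groups of $s$ orthonormal columns, each group summing to the same vector $v$. Let the components orthogonal to $v$ of different groups lie in mutually orthogonal subspaces. Then $\mu=1/s$. Putting equal coefficients of a given size on any one group gives the same law of $Y$. Averaging over these $q$ parameters shows that *every* rule has worst-case FDR at least $(1-1/q)\,\mathbb P(R\neq\emptyset)$, however large the coefficients are.

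We do not evaluate the constants numerically. Theorem 5 is asymptotic and assumes a known noise level.

The proofs rest on one dichotomy (Proposition 8). At each candidate weight, either the likelihood pushes the weight down, or there are many clear discoveries. This removes the need to show that the fitted weight or the threshold is close to a deterministic value.

## 3. Preliminaries

Constants $c,C>0$ depend only on $\gamma$ and $\tau$, and in Section 7 also on $a$. They may change from line to line.

The density $g$ is even and nonincreasing on $[0,\infty)$, with $|(\log g)'|\le\Lambda$ and $g\asymp\gamma$. Hence
$$G(z)\ge 2g(z)/\Lambda\ge ce^{-\Lambda z},\qquad |(\log B)'(x)-x|\le\Lambda.\tag{3}$$

Write $\mathbb E_u,\mathbb P_u$ for one observation $X\sim\mathcal N(u,1)$. The likelihood ratio of $|X|$ under $\mathbb P_u$ against $\mathbb P_0$ is
$$r_u(x)=e^{-u^2/2}\cosh(ux).$$
It is nondecreasing in $|x|$, so $\mathbb E_uh\ge\mathbb E_0h$ whenever $h$ is nondecreasing in $|x|$. Also $B=\int r_u\gamma(u)\,du$ is strictly increasing in $|x|$, and $B(0)<1$.

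Set $\kappa=16/\tau^2$ and define
$$p_w(x)=\frac{wB(x)}{1-w+wB(x)},\qquad S(w)=\sum_ip_w(X_i),\qquad T(w)=S(w)-Mw,$$
$$K(w)=\#\{i:wB_i\ge\kappa\},\qquad Q(w)=\mathbb P_0(wB(X)\ge\kappa).$$
Let $z(w)>0$ solve $wB(z)=\kappa$. The function $f$ is log-concave, and
$$(\log f)'(w)=\frac{T(w)}{w(1-w)}.$$
Let $\hat w$ be the maximizer of $f$ on $[1/M,1]$ for empirical Bayes, and the posterior mean of $W$ for hierarchical Bayes.

**Lemma 6.** For both posteriors and $0<w<1$:

* (a) $p_i=p_{v_i}(X_i)$ for some $v_i$ with $\hat w/2\le v_i\le\hat w/B(0)$.
* (b) If $w\ge1/M$ and $T(w)<-1$, then $\hat w\le2w$.
* (c) If $T(w)>0$, then $\hat w\ge w/2$.
* (d) If $\hat w\ge w/2$, then $R_\tau$ contains every index counted by $K(w)$.

*Proof.* For empirical Bayes, (a) holds with $v_i=\hat w$, and (b) and (c) follow from log-concavity.

For hierarchical Bayes, let $v_i$ and $y_i$ be the first two moments of $W$ given all observations except $X_i$. Bayes' formula gives $p_i=p_{v_i}(X_i)$ and
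$$\hat w=\frac{v_i+(B_i-1)y_i}{1+(B_i-1)v_i}.$$
This conditional law of $W$ is log-concave, so its survival function satisfies $\bar F(x+y)\le\bar F(x)\bar F(y)$. Integrating over $x,y\ge0$ gives $y_i\le2v_i^2$. Also $v_i^2\le y_i\le v_i$. Hence $v_i\le\hat w\le2v_i$ if $B_i\ge1$, and $B_iv_i\le\hat w\le v_i$ if $B_i<1$. This proves (a).

In (b), $(\log f)'\le-1/w$ on $[w,1)$, so the posterior mean of $(W-w)_+$ is at most $w$. In (c), $f$ increases on $[0,w]$, so its mean is at least $w/2$.

For (d), part (a) gives $\ell_i\le(1+v_iB_i)^{-1}\le(1+\kappa/4)^{-1}<\tau$. ∎

Define the drift of a null coordinate and the extra contribution of a signal by
$$d(w)=w-\mathbb E_0p_w,\qquad \Delta_u(w)=\mathbb E_up_w-\mathbb E_0p_w\ge0 .$$
These are versions of the score moments analyzed in [8] and [5].

**Lemma 7.** Write $z=z(w)$.

* (a) As $w\to0$, we have $z^2\sim2\log(1/w)$ and $Q(w)\sim2wg(z)/(\kappa z)=w^{1+o(1)}$. Moreover, $Q(xw)\sim xQ(w)$ uniformly in $1\le x\le\log^3(1/w)$.
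* (b) For small $w$, $\ wG(z)/16\le d(w)\le CwG(z)$.
* (c) $\mathrm{Var}_u(p_w)\le d(w)+2\Delta_u(w)$.

*Proof.* The first two claims in (a) follow from (3) and Mills' ratio. By (3), $|z(xw)-z(w)|\le C(\log x)/z(w)\to0$. Since $\log g$ is Lipschitz, the last claim follows.

Let $\beta=B-1$. We have $p_w-w=w(1-w)\beta/(1+w\beta)$ and $\mathbb E_0\beta=0$. Therefore
$$d(w)=\mathbb E_0\frac{w^2(1-w)\beta^2}{1+w\beta}.\tag{4}$$
On $\{|x|\ge z\}$ the integrand lies between $wB/16$ and $wB$. On $\{|x|<z\}$ it is at most $w^2(1+B^2)$. Since $(\log(Bg))'\ge x-2\Lambda$,
$$w^2\Big(1+\int_{|x|<z}Bg\Big)\le Cw^2B(z)g(z)\le CwG(z).$$
This proves (b).

Since $1+w\beta\ge1-w$, (4) gives $\mathbb E_0(p_w-w)^2\le d(w)$. The function $2p_w-(p_w-w)^2$ is nondecreasing in $|x|$. Thus $\mathbb E_u(p_w-w)^2\le d(w)+2\Delta_u(w)$, which proves (c). ∎

## 4. The dichotomy

Since $\Xi_\tau\le1$, it suffices to prove Theorem 1 when $D$ exceeds a large constant. We assume this in Sections 4 and 5. Put
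$$m(w)=DMQ(w).$$
This is at least $D$ times the expected number of nulls counted by $K(w)$.

**Proposition 8.** There is $c_1>0$ such that the following holds for $\theta\in\ell_0(s)$ and $1/M\le w\le e^{-L/4}$. We have $m(w)\le CMd(w)$, and at least one of
$$\text{(A)}\quad \mathbb EK(w)\ge c_1m(w),\qquad\qquad \text{(B)}\quad \sum_i\Delta_{\theta_i}(w)\le\tfrac12Md(w).$$
If also $w\ge e^{-L/4}/2$, then $m(w)\ge D$ and (A) fails.

*Proof.* We omit the argument $w$. By Lemma 7(a), $c\sqrt L\le z\le C\sqrt{\log M}$.

Under (H), monotonicity of $g$ gives
$$g(z)\le g(z/2)\le12V(z)/z^3\le CG(z)/z,\tag{5}$$
so $Q\le Cd/z^2\le Cd/D$. Without (H) we have $D\le\sqrt L$, and (3) gives $Q\le Cd/z\le Cd/D$. In both cases $m\le CMd$.

By symmetry take $u\ge0$. Let $\pi_u=\mathbb P_u(|X|\ge z)$, so that $\pi_u\ge r_u(z)Q$. Using $p_w\le2wB$ and $r_u(0)\le1$, we get
$$\Delta_u=\int p_w(r_u-1)\phi\le\pi_u+2wI_u,\qquad I_u=\int_{|x|\le z}\big(r_u(x)-r_u(0)\big)g(x)\,dx .$$
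We claim that
$$I_u\le CG(z)\big(e^{L/2}+r_u(z)/D\big).\tag{6}$$

*Proof of (6) under (H).* Split the integral at $|x|=z/2$ and use (5). For all $k\ge1$,
$$\int_{|x|\le z}x^{2k}g\le(z/2)^{2k-2}V(z)+\frac{2g(z/2)z^{2k+1}}{2k+1}\le\frac{CG(z)z^{2k}}{2k+1}.$$
Expanding $\cosh$ in its power series gives
$$I_u\le CG(z)\,e^{-u^2/2}\,\frac{\sinh(uz)}{uz}\le CG(z)\frac{r_u(z)}{1\vee uz}.$$
If $uz\le L/2$, then $r_u(z)\le e^{L/2}$. Otherwise the denominator is at least $D/2$. This gives (6).

*Proof of (6) without (H).* Now $z\le CL/D$, so $G(z)\ge ce^{-L/4}$ by (3). If $uz\le L/4$, then $I_u\le e^{L/4}\le CG(z)e^{L/2}$.

Otherwise $u\ge cD\ge2\Lambda$. For $0\le x\le z$ we have $g(x)\le g(z)e^{\Lambda(z-x)}$ and $r_u(x)\le2r_u(z)e^{-u(z-x)}$. Hence $I_u\le8g(z)r_u(z)/u\le CG(z)r_u(z)/D$.

Now combine (6) with $wG(z)\le16d$ and $DQ\le Cd$:
$$\Delta_u\le Cd\Big(e^{L/2}+\frac{\pi_u}{DQ}\Big).$$
Summing over the at most $s=Me^{2-L}$ signals gives
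$$\sum_i\Delta_{\theta_i}\le CMd\Big(e^{2-L/2}+\frac{\mathbb EK}{m}\Big).$$
If $c_1$ is small and (A) fails, this implies (B).

Finally, if $w\ge e^{-L/4}/2$, Lemma 7(a) gives $MQ\ge s$. So $m\ge D$, and $\mathbb EK\le s+MQ\le2m/D<c_1m$. ∎

## 5. Proof of Theorem 1

Let $w_j=2^j/M$ for $0\le j\le J$, where $J$ is the largest index with $w_J\le e^{-L/4}$. Write $m_j=m(w_j)$. By Lemma 7(a), Proposition 8 and $d(w)\le w$,
$$m_0\le C,\qquad \tfrac32\le m_{j+1}/m_j\le3,\qquad m_J\ge D.\tag{7}$$

**Step 1: exceptional scales.** For $x\in\{1,2\}$ define
$$E_j(x)=\{T(w_j)\ge-x,\ K(w_j)\le c_1m_j/4+x\},\qquad Z_x=1+\sum_{j}m_j\mathbf 1_{E_j(x)}.$$
We claim that $\mathbb P(E_j(x))\le Ce^{-cm_j}$. We may assume that $m_j$ is large.

Under (A), this is Chernoff's bound for $K(w_j)$. Under (B), writing $d=d(w_j)$ and using Lemma 7(c),
$$\mathbb ET(w_j)=\sum_i\Delta_{\theta_i}-nd-bw_j\le-Md/2,\qquad \mathrm{Var}\,T(w_j)\le2Md .$$
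Bernstein's inequality then gives $\mathbb P(T(w_j)\ge-2)\le e^{-cMd}\le e^{-cm_j}$. This proves the claim.

By (7), it follows that $\mathbb EZ_x^2\le C$. Since (B) holds at $w_J$, the event $\Omega=\{T(w_J)<-1\}$ has probability at least $1-Ce^{-cD}$.

**Step 2: reduction to the nulls.** Put
$$U(w)=\sum_{i\in H_0}(1\wedge wB_i)\,\mathbf 1\{wB_i>1/D\}.$$
Define $U'(w)$ in the same way, with $1/D^2$ in place of $1/D$. For $w\le e^{-L/4}$ and $D^{-2}\le y\le1$, Lemma 7(a) gives $\mathbb P_0(wB>y)\le CQ(w)/y$. Integrating over $y$,
$$\mathbb EU(w)\le\mathbb EU'(w)\le CnQ(w)\log D\le C\chi\,m(w),\qquad \chi:=\frac{\log D}{D}.\tag{8}$$

On $\Omega$, Lemma 6(b) gives $\hat w\le2w_J$. Let $k$ be the smallest index with $\hat w\le4w_k$. By Lemma 6(a), $p_i\le C(1\wedge w_kB_i)$ for all $i$. Hence
$$\Xi_\tau\le\frac CD+\frac{CU(w_k)}{1\vee|R_\tau|}.$$

If $k=0$, then $m_k\le C$. If $k\ge1$, then $\hat w>2w_k$, so Lemma 6(b,d) gives $T(w_k)\ge-1$ and $|R_\tau|\ge K(w_k)$. Then either $E_k(1)$ occurs and $m_k\le Z_1$, or $m_k\le4|R_\tau|/c_1$.

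In all cases $1\vee m_k\le CZ_1(1\vee|R_\tau|)$. Therefore, on $\Omega$,
$$\Xi_\tau\le\frac CD+CZ_1\max_j\frac{U(w_j)}{1\vee m_j}.\tag{9}$$
Let $j_*$ be the first index with $m_{j_*}\ge D$, and put $w_*=w_{j_*}$. By (7), $m_{j_*}\le3D$.

**Step 3: the scales $j>j_*$.** We have $\mathrm{Var}\,U(w_j)\le\mathbb EU(w_j)$. By (7) and (8),
$$\mathbb E\max_{j>j_*}\frac{U(w_j)^2}{m_j^2}\le C\chi^2+C\sum_{j>j_*}\frac{\chi}{m_j}\le C\chi^2 .$$
By Cauchy–Schwarz, these scales contribute at most $C\chi$ to the expectation of (9).

**Step 4: the scales $j\le j_*$.** Here
$$w_j/(1\vee m_j)\le2w_*/D .$$
This is immediate if $w_*/w_j\ge D$. Otherwise it follows from Lemma 7(a), which gives $D\le m_{j_*}\le2(w_*/w_j)m_j$. Consequently
$$\max_{j\le j_*}\frac{U(w_j)}{1\vee m_j}\le2U'(w_*/D).$$
Since $m(w_*/D)\le C$, (8) gives $\mathbb EU'(w_*/D)\le C\chi$.

Replacing $X_i$ by an independent copy changes each $T(w_j)$ and each $K(w_j)$ by at most $1$. So $Z_1$ is bounded by a copy of $Z_2$ that is independent of $X_i$. Applying this to each summand of $U'$ gives
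$$\mathbb E[Z_1U'(w_*/D)]\le\mathbb EZ_2\cdot\mathbb EU'(w_*/D)\le C\chi .$$

Taking expectations in (9) and adding $\mathbb P(\Omega^c)$ proves Theorem 1. ∎

## 6. Power and necessity

In this section $\tau=t$.

**Proof of Proposition 3.** Fix $\eta\in(0,1)$ and let $w=\eta s/(4M)$. If $K(w)\ge\eta s$, then $S(w)\ge\eta s/2=2Mw$. By Lemma 6(c,d), all indices counted by $K(w)$ are then rejected. Whether or not this happens,
$$|H_1\setminus R_t|\le\#\{i\in H_1:|X_i|<z(w)\}+\eta s.\tag{10}$$
For a Cauchy-type slab, $\log B(z)=z^2/2+O(\log z)$. Hence $z(w)=\sqrt{2\log(n/s)}+o(1)$. Take expectations, use $\mathbb P(|X_i|<z)\le\Phi(z-|\theta_i|)$, and let $\eta\to0$. ∎

**Proof of Theorem 4.** We use many very small signals. They inflate the fitted weight while contributing almost no true discoveries.

Put $z=z_n$, $w=\kappa/B(z)$ and $u=1/z$. Every term in the power series of $r_u$ is nondecreasing in $|x|$, and so has nonnegative covariance with $p_w$. Keeping only the quadratic term,
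$$\Delta_u=\mathrm{Cov}_0(p_w,r_u)\ge cu^2\,\mathbb E_0\big[(p_w(X)-p_w(1))(X^2-1)\big].$$
The integrand is nonnegative. For $|x|\le z$ we have $p_w(x)\ge wB(x)/(1+\kappa)$, whereas $p_w(1)\le2wB(1)$. So for a constant $x_0$, the integrand is at least $cwB(x)x^2$ on $x_0\le|x|\le z$. By Lemma 7(b),
$$\Delta_u\ge cwV(z)/z^2\ge c_2\,d(w)/\rho(z)$$
for some $c_2>0$.

Let $\theta$ have $s=\lceil2\rho(z)n/c_2\rceil$ entries equal to $u$, and all other entries zero. Then
$$\mathbb ET(w)=s\Delta_u-nd(w)\ge nd(w)\ge n^{7/8-o(1)},\qquad \mathrm{Var}\,T(w)\le n .$$
Thus $T(w)>0$ with probability tending to one. By Lemma 6(c,d), both rules then reject every $i$ with $|X_i|\ge z$.

Under either posterior, $p_i$ is an average of $p_v(X_i)$ over a law of $v$ that does not depend on $i$. Each rejection set is therefore of the form $\{i:|X_i|\ge x\}$, for some random $x\in[0,z]$.

Uniformly in $x\in[0,z]$, we have
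$$\mathbb P_u(|X|\ge x)\le2\Phi(u-x)\le C\Phi(-x),\qquad \Phi(-x)\ge n^{-1/8-o(1)}.$$
By the Dvoretzky–Kiefer–Wolfowitz inequality, the numbers of nulls and of signals with $|X_i|\ge x$ differ from their means by $O_{\mathbb P}(\sqrt n)$, uniformly in $x$. The ratio of true to false discoveries is therefore at most $Cs/n+o_{\mathbb P}(1)$. Hence the FDP tends to one in probability. ∎

## 7. Proof of Theorem 5

Put $\lambda=\log n$. Here $M=2n$ and $D=L\asymp\lambda$. Fix an arbitrary sequence of admissible vectors $\theta$. "With high probability" means with probability tending to one. Define
$$X_i=\theta_i+\langle A_i,\varepsilon\rangle,\qquad h=\vartheta-\theta .$$
Given $A$, the $X_i$ are $\mathcal N(\theta_i,1)$ with correlations at most $\mu$ in absolute value. They are not observed, but we use them to define $B_i,S,K,U$ as before.

We first show that, at a fixed weight, the inclusion probabilities are very close to $p_w(X_i)$. We then use Proposition 8 to locate the posterior of $W$.

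### Step 1: contraction

This step is a standard prior-mass argument, as in [6, 7]. Let $k=\lceil C_2s\lambda\rceil$, with $C_2$ chosen below. Let $\mathcal E$ be the event that $\|A^\top\varepsilon\|_\infty\le2\sqrt\lambda$ and
$$\tfrac12\|v\|_2^2\le\|Av\|_2^2\le2\|v\|_2^2\quad\text{whenever }\|v\|_0\le k+s.\tag{11}$$

This event has high probability. Under (F), (11) follows from $\mu(k+s)\to0$. Under (R) the columns satisfy
$$\mathbb E e^{\langle A_i,v\rangle}\le e^{\|v\|_2^2/(2N)}.\tag{12}$$
For independent unit columns with $\sqrt N A_i$ isotropic and sub-Gaussian, (11) holds with probability at least $1-2e^{-cN}$ once $N\ge C(k+s)\log(en/(k+s))$ [12, Theorem 5.65].

Under (R), (12) also gives $\mu\le3\sqrt{\lambda/N}$ with high probability. So in both cases $\mu\lambda^2=o(1)$ with high probability.

The likelihood ratio
$$\mathcal L(\vartheta)=\exp\big(\langle A^\top\varepsilon,h\rangle-\|Ah\|_2^2/2\big)$$
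has expectation one. On $\mathcal E$, it is at least $1/2$ when $\vartheta$ has support $H_1$ and $\|h\|_\infty\le1/n$. The slab has polynomial tails and $\|\theta\|_\infty\le n^a$, so on $\mathcal E$,
$$\int\mathcal L\,d\Pi_w\ge\exp(-C_1s\lambda-2nw),\qquad n^{-2}\le w\le\tfrac12.\tag{13}$$

Let $\bar w=(C_1+1)s\lambda/n$. The prior gives $\{W>\bar w\}$ mass at most $e^{-n\bar w}$, and gives $[1/n,2/n]$ mass at least $c$. By (13), $\mathbb E[\mathbf 1_{\mathcal E}\Pi(W>\bar w\mid Y)]\le C/n$.

Given $\vartheta$, the weight is stochastically larger than $\mathrm{Beta}(1,2n+1)$, so $\Pi(W<n^{-2}\mid Y)\le3/n$. Hence, with high probability,
$$\Pi(n^{-2}\le W\le\bar w\mid Y)=1-o(1).\tag{14}$$

Put $I=[n^{-2},2\bar w]$ and
$$\omega=16\sqrt{\lambda(k+s)}\asymp\lambda\sqrt s,\qquad \mathcal C=\{\vartheta:\|\vartheta\|_0\le k,\ \|h\|_2\le\omega\}.$$
For $w\in I$ and large $C_2$, we have $\Pi_w(\|\vartheta\|_0>k)\le(enw/k)^k\le e^{-k}$. If $\|\vartheta\|_0\le k$ and $\|h\|_2>\omega$, then on $\mathcal E$
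$$\log\mathcal L\le2\sqrt{\lambda(k+s)}\,\|h\|_2-\|h\|_2^2/4\le-k .$$
By (13), for $C_2$ large enough,
$$\mathbb E[\mathbf 1_{\mathcal E}\Pi_w(\mathcal C^c\mid Y)]\le2n^{-10},\qquad w\in I.\tag{15}$$

### Step 2: inclusion probabilities at a fixed weight

Let $\xi_i=\langle A_i,A_{-i}h_{-i}\rangle$, where $-i$ denotes deletion of coordinate $i$. Given $w$ and $\vartheta_{-i}$, the posterior of $\vartheta_i$ is the one-dimensional posterior for the observation $X_i-\xi_i$. Hence
$$\Pi_w(\vartheta_i\ne0\mid Y)=\int p_w(X_i-\xi_i)\,d\Pi_w(\vartheta\mid Y).\tag{16}$$

Write $g_w=(1-w)\phi+wg$. For $w\ge n^{-2}$ we have $1-p_w\le1\wedge(n^2/B)$. By (3),
$$|(\log p_w)'(x)|\vee|(\log g_w)'(x)|\le(1-p_w(x))|x|+\Lambda\le C\sqrt\lambda.\tag{17}$$

We claim that for some deterministic $\delta=o(\lambda^{-3/2})$,
$$\mathbb E[\mathbf 1_{\mathcal E}\Pi_w(|\xi_i|>\delta\mid Y)]\le3n^{-10}\qquad\text{for all }i\text{ and all }w\in I.\tag{18}$$
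Under (F), this follows from (15) with $\delta=\mu\omega\sqrt{k+s}\asymp\mu s\lambda^{3/2}$.

Under (R) we use a leave-one-column-out (cavity) argument. Set
$$\sigma=2\omega/\sqrt N,\qquad \delta=10\sigma\sqrt\lambda\asymp\lambda^{3/2}\sqrt{s/N}.$$
Let $\mathcal V=\{\|A_{-i}h_{-i}\|_2\le2\omega\}$. On $\mathcal E$, this set contains $\mathcal C$. Consider the probability measure
$$\nu(d\vartheta_{-i})\propto\mathbf 1_{\mathcal V}\,e^{-\|\varepsilon-A_{-i}h_{-i}\|_2^2/2}\,\Pi_w(d\vartheta_{-i}).$$
It does not depend on $A_i$.

Integrating out $\vartheta_i$ shows that the posterior of $\vartheta_{-i}$, conditioned on $\mathcal V$, has $\nu$-density proportional to $\psi(\xi_i)$, where
$$\psi(\xi)=\frac{g_w(X_i-\xi)}{\phi(\langle A_i,\varepsilon\rangle-\xi)}.$$
On $\mathcal E$, (17) gives
$$e^{-C\sqrt\lambda|\xi|}\le\psi(\xi)/\psi(0)\le e^{C\sqrt\lambda|\xi|+\xi^2/2}.$$
Define
$$\Gamma=\int_{|\xi_i|>\delta}e^{C\sqrt\lambda|\xi_i|+\xi_i^2/2}\,d\nu .$$
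If $\Gamma\le1/2$, then $\nu(|\xi_i|\le\delta)\ge1/2$, and so $\int\psi(\xi_i)\,d\nu\ge\psi(0)/4$. Therefore, on $\mathcal E$,
$$\Pi_w(|\xi_i|>\delta\mid Y,\mathcal V)\le4\Gamma .$$
This bound is trivial if $\Gamma>1/2$.

To bound $\mathbb E\Gamma$, integrate over $A_i$ first. By (12), at each point of $\mathcal V$ the variable $\xi_i$ is sub-Gaussian with variance proxy $\sigma^2$, and $\sigma\sqrt\lambda\to0$. Cauchy–Schwarz gives $\mathbb E\Gamma\le Ce^{-\delta^2/(4\sigma^2)}=Cn^{-25}$. Together with (15), this proves (18).

Next we make (18) uniform in $w$. If two weights have log-odds within $1/n$, the density ratio of their posteriors is at most $e$. Apply Markov's inequality and a union bound over $i$ and a net of $O(n\lambda)$ weights. With high probability, $\Pi_w(|\xi_i|>\delta\mid Y)\le en^{-4}$ for all $i$ and all $w\in I$.

Since $p_w\ge B(0)n^{-2}$, (16) and (17) now give
$$\Pi_w(\vartheta_i\ne0\mid Y)=(1+o(1/\lambda))\,p_w(X_i),\qquad\text{uniformly in }i\text{ and }w\in I.\tag{19}$$

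Let $\tilde f$ be the posterior density of $W$. Differentiating the sum over supports gives
$$w(1-w)(\log\tilde f)'(w)=\sum_i\Pi_w(\vartheta_i\ne0\mid Y)-Mw .$$
Define the decreasing function
$$F(w)=\frac{(1-w)S(w)}{w}=\sum_i\Big(\frac1{B_i}+\frac w{1-w}\Big)^{-1}.$$
Since $\bar w=o(1/\lambda)$, (19) yields
$$(1-w)(\log\tilde f)'(w)=(1+o(1/\lambda))F(w)-M,\qquad w\in I.\tag{20}$$

### Step 3: the dichotomy under weak correlation

We use the grid of Section 5. On this grid $z(w_j)\asymp\sqrt\lambda$, so Lemma 7(a) gives $m_j\asymp nw_j\lambda^{-\alpha/2}$. In particular,
$$cM/\lambda\le m_j/w_j\le CM.\tag{21}$$
Proposition 8 and (8) involve only marginal laws, so they remain valid.

Condition on $A$. On $[-3\sqrt\lambda,3\sqrt\lambda]^2$, a standard bivariate normal density with correlation at most $\mu$ in absolute value is at most $1+C\mu\lambda$ times the product density. The complement of this square has probability at most $4n^{-9/2}$. Hence any sum $\Psi=\sum_i\psi_i(X_i)$ with $0\le\psi_i\le1$ satisfies
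$$\mathrm{Var}\,\Psi\le\mathbb E\Psi+C\mu\lambda(\mathbb E\Psi)^2+1.\tag{22}$$

Let $j_0$ be the first index with $m_{j_0}\ge\sqrt\lambda$. With high probability, the following hold for all $j_0\le j\le J$:

* (i) If (A) holds at $w_j$, then $K(w_j)\ge c_1m_j/2$. Otherwise $S(w_j)\le\frac32nw_j$.
* (ii) $U(w_j)\le\lambda^{-1/4}m_j$.
* (iii) $U(w_{j_0})\le\lambda^{-1/4}$.

To see this, note that (B) implies $\mathbb ES(w_j)\le nw_j$, because $M=2n$. By (8), (22) and Chebyshev's inequality, (i) or (ii) fails at $j$ with probability at most $C(1/m_j+\mu\lambda)$. These probabilities sum to at most $C(\lambda^{-1/2}+\mu\lambda^2)=o(1)$. Claim (iii) follows from (8), Markov's inequality and $m_{j_0}\le3\sqrt\lambda$.

### Step 4: locating the weight

Work on the intersection of the high-probability events above. Call $j\in[j_0,J]$ *active* if $F(w_j)\ge M$. By (i) and Proposition 8, an active index satisfies $K(w_j)\ge c_1m_j/2$ and $j<J$.

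Let $j$ be the largest active index, or $j_0$ if none is active. Write $w^\circ=w_j$ and $m^\circ=m_j$.

Each index counted by $K(w^\circ)$ has $1/B_i\le w^\circ$. Keeping only these terms in the difference gives
$$F(v)-F(2v)\ge cK(w^\circ)/w^\circ,\qquad v\in\{w^\circ/2,\ w^\circ,\ 2w^\circ\}.\tag{23}$$
It follows that
$$F(4w^\circ)\le M-cm^\circ/w^\circ .$$
Indeed, if $j$ is active, use $F(2w^\circ)<M$ and (23). If no index is active, then $F(w^\circ)<M$. By (i), either $K(w^\circ)\ge c_1m^\circ/2$ and (23) applies, or $F(w^\circ)\le M-n/2$ and (21) applies.

If $j$ is active, (23) also gives $F(w^\circ/2)\ge M+cm^\circ/w^\circ$.

By (21), these margins dominate the error in (20). Thus $(\log\tilde f)'\le-cm^\circ/w^\circ$ on $I\cap[4w^\circ,1)$. Translating by $4w^\circ$ and using (14),
$$\Pi(W>8w^\circ\mid Y)\le e^{-cm^\circ}+o(1)=o(1).$$
By (19), $p_i\le C(1\wedge w^\circ B_i)+o(1)$ uniformly in $i$. Therefore
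$$\Xi_\tau\le o(1)+\frac{CU(w^\circ)}{1\vee|R_\tau|}.\tag{24}$$
If no index is active, the right side is $o(1)$ by (iii).

If $j$ is active, then $(\log\tilde f)'\ge cm^\circ/w^\circ$ on $I\cap(0,w^\circ/2]$. We must have $w^\circ/2\le2\bar w$. Otherwise $\tilde f$ would increase on all of $I$, contradicting (14). Translating by $w^\circ/4$ now gives
$$\Pi(W<w^\circ/4\mid Y)=o(1).$$
By (19), every $i$ with $w^\circ B_i\ge\kappa$ has $\ell_i\le(1+\kappa/4)^{-1}+o(1)<\tau$. Hence $|R_\tau|\ge K(w^\circ)\ge c_1m^\circ/2$. By (ii), the right side of (24) is again $o(1)$.

Since $\Xi_\tau\le1$, we conclude that $\mathbb E\,\Xi_\tau\to0$. The FDR claims follow from (1).

### Step 5: power

Take $\tau=t$, fix $\eta\in(0,1)$, and let $w=\eta s/(4M)\in I$. If $K(w)\ge\eta s$, then $F(w)\ge2M(1-w)$. By (20), $\tilde f$ increases on $[n^{-2},w]$, so
$$\Pi(W<\tau w/4\mid Y)\le\tau/4+o(1).$$
By (19), every $i$ with $wB_i\ge\kappa$ then has
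$$\ell_i\le\tau/4+(1+\tau\kappa/4)^{-1}+o(1)<\tau .$$
Thus (10) holds with high probability, and (2) follows as in Section 6. ∎

## References

1. K. Abraham, I. Castillo and É. Roquain. Empirical Bayes cumulative $\ell$-value multiple testing procedure for sparse sequences. *Electron. J. Stat.* 16 (2022). arXiv:2102.00929.
2. K. Abraham, I. Castillo and É. Roquain. Sharp multiple testing boundary for sparse sequences. *Ann. Statist.* 52 (2024). arXiv:2109.13601.
3. T. Ahn, L. Lin and S. Mei. Near-optimal multiple testing in Bayesian linear models with finite-sample FDR control. arXiv:2211.02778.
4. S. Banerjee, I. Castillo and F. Villers. Multiple testing with the horseshoe. arXiv:2606.30375 (2026).
5. I. Castillo and É. Roquain. On spike and slab empirical Bayes multiple testing. *Ann. Statist.* 48 (2020), 2548–2574.
6. I. Castillo, J. Schmidt-Hieber and A. van der Vaart. Bayesian linear regression with sparse priors. *Ann. Statist.* 43 (2015), 1986–2018.
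7. I. Castillo and A. van der Vaart. Needles and straw in a haystack: posterior concentration for possibly sparse sequences. *Ann. Statist.* 40 (2012), 2069–2101.
8. I. M. Johnstone and B. W. Silverman. Needles and straw in haystacks: empirical Bayes estimates of possibly sparse sequences. *Ann. Statist.* 32 (2004), 1594–1649.
9. P. Müller, G. Parmigiani, C. Robert and J. Rousseau. Optimal sample size for multiple testing: the case of gene expression microarrays. *J. Amer. Statist. Assoc.* 99 (2004), 990–1001.
10. J. G. Scott and J. O. Berger. Bayes and empirical-Bayes multiplicity adjustment in the variable-selection problem. *Ann. Statist.* 38 (2010), 2587–2619.
11. W. Sun and T. T. Cai. Oracle and adaptive compound decision rules for false discovery rate control. *J. Amer. Statist. Assoc.* 102 (2007), 901–912.
12. R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing: Theory and Applications*, Cambridge University Press (2012), 210–268.
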